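# Three rolls suffice: Kendall's problem on the sphere for every ratio of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ball of radius 1 rolls without slipping or twisting along great circles of a fixed sphere of radius $R$. Baez and Huerta used the split octonions to show that, for $R=3$, any two configurations are at most three rolls apart. For general $R>1$ the known bound is four. We prove that the exact number is three for every real $R>0$ with $R\neq1$, even for a spinorial ball. We also show that the Baez–Huerta incidence geometry contains no quadrangle if and only if $R\in\{3,1/3\}$. Thus the exceptional ratio is detected by incidence alone.

## 1. Introduction

Identify $\mathbb R^3$ with the imaginary quaternions and $SU(2)$ with the unit quaternions. Following [BH], a *configuration* of the spinorial ball is a pair $(x,h)\in S^2\times SU(2)$. Here $Rx$ is the point of contact and $h$ is the orientation of the ball. A *line* is a curve

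$$\phi\longmapsto\big(e^{\phi w}x,\ e^{(R+1)\phi w/2}h\big),\qquad \phi\in\mathbb R, \tag{1}$$

where $w$ is a unit vector orthogonal to $x$ [BH, Proposition 1]. It describes rolling along the great circle with axis $w$. A *roll* is a motion along one line, through any angle $\phi$, possibly zero.

The ordinary ball has configuration space $S^2\times SO(3)$. The "spinor rolling on a projective plane" has configuration space $\mathbb{RP}^2\times SU(2)$. In both quotients the lines are the images of the curves (1). We write $\mathcal G_R$ for the resulting geometry of points and lines on $\mathbb{RP}^2\times SU(2)$.

### Previous results

Kendall asked how many straight rolls are needed to take a ball on a plane from any configuration to any other. Hammersley [H] proved that the answer is three; see also [BLO2]. To my knowledge, the best results for a ball on a sphere are these.

* For $R>1$, four rolls suffice for the ordinary ball. Biscolla, Llibre and Oliva [BLO1] credit this theorem to Frenkel and Garcia and give a shorter proof. They also obtain three rolls for special pairs of configurations, such as the elimination of a spin discrepancy.
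* For $R=3$, any two points of $\mathcal G_3$ are at most three rolls apart [BH, Theorem 10].

The second result depends on the $G_2$ symmetry, which occurs only at the ratios $3$ and $1/3$ (Bryant; see [BM]). Baez and Huerta fix an identification of $\mathbb{RP}^2\times SU(2)$ with a projective quadric. They prove that it turns all rolling lines into projective lines exactly when $R=3$, and that these lines are then the two-dimensional null subalgebras of the split octonions [BH, Theorems 4 and 5]. Later, Bor and Hernández Lamoneda [BHL] studied closed rolling polygons for $R=3$, and Erickson [E] gave a kinematic explanation of the ratio through one-parameter subgroups of symmetries.

### New results

**Theorem A.** *Let $R>0$ and $R\ne1$.*

1. *Any two configurations in $S^2\times SU(2)$ are at most three rolls apart. From a given configuration, almost every configuration requires exactly three. The same holds in $S^2\times SO(3)$ and in $\mathbb{RP}^2\times SU(2)$.*
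2. *If $R$ is irrational or a quotient of two odd integers, the line of the first of the three rolls may be any prescribed line through the initial configuration.*
3. *Any two lines contain points that are at most two rolls apart.*

Part 1 extends the three-roll theorem of [BH] from one ratio to all possible ratios, and lowers the bound of [BLO1] to its optimal value.

The hypothesis $R\neq1$ is necessary. Indeed, (1) changes $x^{-1}h$ into $x^{-1}e^{(R-1)\phi w/2}h$, so $x^{-1}h$ is conserved when $R=1$. The same formula shows that some pairs of configurations need a total rolling angle of at least $\pi/|R-1|$. Any bound on the number of rolls that is uniform in $R$ must therefore allow a roll to wind several times round its great circle, as (1) does.

A *generalized hexagon* is a geometry whose point–line incidence graph has diameter 6 and girth 12. A *quadrangle* is a cycle of length 8 in the incidence graph.

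**Theorem B.** *For $R>0$ the following are equivalent:*

1. *$R\in\{3,1/3\}$;*
2. *$\mathcal G_R$ is a generalized hexagon;*
3. *$\mathcal G_R$ contains no quadrangle.*

The new implication is $3\Rightarrow1$. It shows that for $R\notin\{3,1/3\}$ no bijection at all, continuous or not, identifies $\mathcal G_R$ with the octonionic geometry.

Define a *route* from a line $\ell$ to a point $y$ to be a sequence $\ell,y_1,\ell_1,y_2,\ell_2,y$ of successively incident lines and points with $\ell\ne\ell_1\ne\ell_2$ and $y_1\ne y_2\ne y$. In a generalized hexagon there is at most one route from $\ell$ to $y$.

**Theorem C.** *Let $R=q/p$, where $p,q$ are coprime odd positive integers and $4\mid p+q$. For every line $\ell$ of $\mathcal G_R$ and almost every point $y$, there are at least $|q^2-p^2|/8$ routes from $\ell$ to $y$.*

The ratios $R=3,7,11,\dots$ are those that the turn-counting argument in the introduction of [BH] cannot distinguish. For them the bound is $1,6,15,\dots$.

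### Method

We turn Theorem A into a factorization problem in $SU(2)\times SU(2)$. For irrational $R$ we use density and the implicit function theorem. For rational $R$ we compute the degree of a product map, in the spirit of Bott and Samelson [BS]. When $R$ is a quotient of integers of opposite parity, one boundary face prevents this degree from being defined globally. We cancel that face against a reflected copy of itself.

We use the following standard fact [BT, §5].

**(dR)** *On a connected oriented manifold without boundary, a compactly supported form of top degree with integral zero is the differential of a compactly supported form.*

## 2. The group formulation

Write $R=q/p$. If $R$ is rational, take $p,q$ to be coprime positive integers. Otherwise take $p=1$ and $q=R$. In §§3–7 we assume $p\ne q$.

Let $i,j,k$ be the usual quaternion units. For $g\in SU(2)$ and $v\in\mathbb R^3$, write $g\cdot v=gvg^{-1}$. Put

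$$Y(s)=e^{sj/2},\qquad Z(\theta)=e^{\theta k/2}.$$

These act as the rotations through $s$ about $j$ and through $\theta$ about $k$. They satisfy

$$Z(\pi)Y(s)=Y(-s)Z(\pi),\qquad Y(\pi)Z(\theta)=Z(-\theta)Y(\pi). \tag{2}$$

In $G=SU(2)\times SU(2)$, let $A$ and $K$ be the one-parameter subgroups

$$a(s)=\big(Y(ps),Y(qs)\big),\qquad \kappa(\theta)=\big(Z(\theta),Z(\theta)\big).$$

**Lemma 1.** *The map $\Pi(g_1,g_2)=(g_1kg_1^{-1},\,g_1kg_2^{-1})$ identifies $G/K$ with $S^2\times SU(2)$. Under this identification the lines are the sets $gAK/K$, $g\in G$.*

*Proof.* Given $(x,h)$, the equation $g_1\cdot k=x$ determines $g_1$ up to right multiplication by some $Z(\theta)$, and then $g_2=h^{-1}g_1k$. So $\Pi$ is onto and its fibres are the cosets $gK$.

If $\Pi(g)=(x,h)$ and $w=g_1\cdot j$, then $kY(-s)=Y(s)k$ gives

$$\Pi(ga(s))=\big(e^{psw}x,\ e^{(p+q)sw/2}h\big).$$

This is (1) with $\phi=ps$. As $g$ runs through $\Pi^{-1}(x,h)$, the vector $w$ runs through all unit vectors orthogonal to $x$. ∎

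Thus the configurations at most three rolls from $gK$ form the set $gKAKAKAK/K$. Our main task is to prove $G=KAKAKAK$. We study the map

$$\Phi(r,\alpha,s,\beta,t,\theta)=a(r)\,\kappa(\alpha)\,a(s)\,\kappa(\beta)\,a(t)\,\kappa(\theta). \tag{3}$$

## 3. The Jacobian

Identify $\mathbb R^3$ with the Lie algebra of $SU(2)$ by $v\mapsto v/2$. The corresponding bi-invariant volume of $SU(2)$ is $16\pi^2$, and that of $SO(3)$ is $8\pi^2$.

For pairs $\mathbf s=(s_1,s_2)$ and $\mathbf t=(t_1,t_2)$, put $\hat a(\mathbf s)=(Y(s_1),Y(s_2))$ and

$$
\begin{aligned}
D(\mathbf s)&=2pq\,(1-\cos s_1\cos s_2)-(p^2+q^2)\sin s_1\sin s_2,\\
F(\mathbf t)&=q\sin t_1-p\sin t_2 .
\end{aligned}
$$

**Lemma 2.** *There is an orientation of $G$ such that, for all $\mathbf r,\mathbf s,\mathbf t\in\mathbb R^2$, the Jacobian of*

$$(r,\alpha,s,\beta,t,\theta)\longmapsto \hat a(\mathbf r)a(r)\,\kappa(\alpha)\,\hat a(\mathbf s)a(s)\,\kappa(\beta)\,\hat a(\mathbf t)a(t)\,\kappa(\theta) \tag{4}$$

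*at $r=s=t=0$ is $\sin\alpha\,\sin^2\!\beta\;D(\mathbf s)F(\mathbf t)$. In particular, the Jacobian of $\Phi$ is*

$$J=\sin\alpha\,\sin^2\!\beta\;D(ps,qs)\,F(pt,qt). \tag{5}$$

*Proof.* Put $L=\hat a(\mathbf r)\kappa(\alpha)\hat a(\mathbf s)$ and $M=\kappa(\beta)\hat a(\mathbf t)\kappa(\theta)$. Move the six partial derivatives to the identity by the volume-preserving map $g\mapsto L^{-1}gM^{-1}$. In the basis $i,j,k$, their components in the first factor are

$$
\begin{array}{ll}
\partial_r: & p\,(\sin\alpha\cos s_1,\ \cos\alpha,\ \sin\alpha\sin s_1),\\
\partial_\alpha: & (-\sin s_1,\ 0,\ \cos s_1),\\
\partial_s: & p\,(0,\ 1,\ 0),\\
\partial_\beta: & (0,\ 0,\ 1),\\
\partial_t: & p\,(-\sin\beta,\ \cos\beta,\ 0),\\
\partial_\theta: & (\cos\beta\sin t_1,\ \sin\beta\sin t_1,\ \cos t_1).
\end{array}
$$

For the second factor, replace $p,s_1,t_1$ by $q,s_2,t_2$.

Subtract $\cos\alpha\,\partial_s$ from $\partial_r$, and $\cos\beta\,\partial_s$ from $\partial_t$. Now only $\partial_s$ and $\partial_\theta$ have $j$-components. These form a $2\times2$ block with determinant $-\sin\beta\,F(\mathbf t)$.

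The complementary block has determinant $-\sin\alpha\sin\beta$ times

$$
\det\begin{pmatrix}
p\cos s_1&p\sin s_1&q\cos s_2&q\sin s_2\\
-\sin s_1&\cos s_1&-\sin s_2&\cos s_2\\
0&1&0&1\\
p&0&q&0
\end{pmatrix}.
$$

Subtracting the fourth column from the second and expanding, we find that this determinant is

$$-pq(\cos s_1-\cos s_2)^2-(p\sin s_1-q\sin s_2)(q\sin s_1-p\sin s_2)=-D(\mathbf s).$$

This proves the formula up to a constant sign, which we absorb in the orientation. ∎

## 4. Irrational ratios

We first solve the problem with the rolling angles on the two spheres treated as independent.

**Lemma 3.** *Every $g\in G$ can be written as*

$$g=\hat a(\mathbf r)\,\kappa(\alpha)\,\hat a(\mathbf s)\,\kappa(\pi/2)\,\hat a(\mathbf t)\,\kappa(\theta)\qquad\text{with}\quad \sin\alpha\;D(\mathbf s)F(\mathbf t)\neq0 .$$

*Proof.* For $n=1,2$ put $v_n=(x_n,y_n,z_n)=Z(\theta)g_n^{-1}\cdot j$. The stabilizer of $j$ in $SU(2)$ is $Y(\mathbb R)$. Hence the required equation can be solved for $\mathbf r$ if and only if, for $n=1,2$,

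$$v_n=Y(-t_n)Z(-\pi/2)Y(-s_n)Z(-\alpha)\cdot j. \tag{6}$$

For $\alpha=\pi/2$ this reads

$$v_n=(-\sin s_n\sin t_n,\ -\cos s_n,\ \sin s_n\cos t_n).$$

These are spherical coordinates, so a solution always exists. Moreover, $(s_n,t_n)$ may be replaced by $(-s_n,t_n+\pi)$.

Varying $\theta$ rotates the two planar vectors $u_n=(x_n,y_n)$ through a common angle. There are three cases.

*Case 1: $u_1,u_2$ are nonzero and point in opposite directions.* Choose $\theta$ so that $y_1=y_2=0$ and $x_1>0>x_2$. Take $\alpha=s_1=s_2=\pi/2$. Then $D=-(p-q)^2\neq0$. Also $\sin t_1<0<\sin t_2$, so $F<0$.

*Case 2: $u_1=u_2=0$.* Then $v_n=\pm k$. Take $\alpha=\pi/4$ and $s_1=s_2=\pi/2$. Equation (6) becomes

$$v_n=\big(\cos(t_n+\pi/4),\,0,\,\sin(t_n+\pi/4)\big),$$

which is solved by $t_n=\pi/4$ or $5\pi/4$. Again $D=-(p-q)^2$, and $F=(\pm q\pm p)/\sqrt2\ne0$.

*Case 3: all other pairs $u_1,u_2$.* We can choose $\theta$ so that $x_n>0$ whenever $u_n\ne0$. Take $\alpha=\pi/2$. Since $|y_n|<1$ for both $n$, we can arrange $\sin s_1>0>\sin s_2$. Then $D>0$. Also $\sin t_1\le0\le\sin t_2$, and at least one inequality is strict, so $F<0$. ∎

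**Proposition 4.** *If $R$ is irrational, then $G=AKAKAK$.*

*Proof.* Write $g$ as in Lemma 3. By Lemma 2, the map (4) takes the value $g$ at a point where its differential is invertible. By the implicit function theorem, it still takes the value $g$ after any sufficiently small change of the parameters $\mathbf r,\mathbf s,\mathbf t$.

Since $R$ is irrational, $A$ is dense in the torus $\hat a(\mathbb R^2)$. We may therefore choose the changed parameters so that $\hat a(\mathbf r),\hat a(\mathbf s),\hat a(\mathbf t)\in A$. Then $g\in AKAKAK$. ∎

## 5. Quotients of odd integers

For distinct positive integers $p,q$, orthogonality of the trigonometric functions gives

$$\int_0^{m\pi}D(ps,qs)\,ds=2\pi m\,pq\qquad(m=1,2). \tag{7}$$

We also have

$$\int_0^\pi F(pt,qt)\,dt=\frac qp\big(1-(-1)^p\big)-\frac pq\big(1-(-1)^q\big), \qquad \int_0^\pi\!\!\int_0^\pi\sin\alpha\,\sin^2\!\beta\,d\alpha\,d\beta=\pi. \tag{8}$$

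**Proposition 5.** *Let $p,q$ be odd. Consider $\Phi$ on the compact manifold with corners*

$$B=\{\,r,\theta\in\mathbb R/4\pi\mathbb Z,\quad \alpha,s,\beta,t\in[0,\pi]\,\}.$$

*Then $\Phi(B)=G$, so $G=AKAKAK$. Almost every $g\in G$ has at least $|q^2-p^2|/4$ preimages in the interior of $B$.*

*Proof.* Since $p,q$ are odd, both components of $a(\pi)$ lie in $\{\pm j\}$. Hence $\kappa(\theta)a(\pi)=a(\pi)\kappa(-\theta)$. Using this and (2), we obtain the following expressions for $\Phi$ on the faces of $B$. The upper sign belongs to the value $0$ and the lower sign to the value $\pi$.

$$
\begin{array}{ll}
\alpha\in\{0,\pi\}: & a(r\pm s)\,\kappa(\alpha+\beta)\,a(t)\,\kappa(\theta),\\
s\in\{0,\pi\}: & a(r+s)\,\kappa(\beta\pm\alpha)\,a(t)\,\kappa(\theta),\\
\beta\in\{0,\pi\}: & a(r)\,\kappa(\alpha)\,a(s\pm t)\,\kappa(\beta+\theta),\\
t\in\{0,\pi\}: & a(r)\,\kappa(\alpha)\,a(s+t)\,\kappa(\theta\pm\beta).
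\end{array} \tag{9}
$$

On each face $\Phi$ has rank at most 4, so it pulls every 5-form back to zero there. By Stokes' theorem, $\int_B\Phi^*d\eta=0$ for every 5-form $\eta$ on $G$. By (dR), there is a constant $c$ such that

$$\int_B\Phi^*\omega=c\int_G\omega\qquad\text{for every 6-form }\omega. \tag{10}$$

Take $\omega$ to be the volume form. By (5), (7) and (8),

$$c=\frac{(4\pi)^2\cdot\pi\cdot2\pi pq\cdot2\,(q/p-p/q)}{(16\pi^2)^2}=\frac{q^2-p^2}{4}\neq0 .$$

If the compact set $\Phi(B)$ were not all of $G$, a form of integral 1 supported in its complement would contradict (10).

By Sard's theorem, almost every $g$ is a regular value lying outside $\Phi(\partial B)$. Apply (10) to a form of integral 1 supported sufficiently near such a $g$. We find that $c$ is the sum of the signs of $J$ over the finite set $\Phi^{-1}(g)$. This set therefore has at least $|c|$ elements. ∎

## 6. Quotients of integers of opposite parity

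Now $a(\pi)$ does not normalize $K$, and the face $t=\pi$ does not collapse. Letting $t$ run over a full period does not help, because the integral of $J$ is then zero. We keep $t\in[0,\pi]$ and use a symmetry of the remaining face.

**Proposition 6.** *Let $p$ be odd and $q$ even. If $g=(g_1,g_2)\in G$ satisfies $g_2\cdot k\perp j$, then $g\in AKAKAK$.*

*Proof.* The elements $a(2\pi)=(-1,1)$ and $\kappa(2\pi)=(-1,-1)$ generate the centre of $G$. So $AKAKAK$ is invariant under multiplication by the centre, and it suffices to work in

$$\bar G=SO(3)\times SO(3).$$

We keep the same letters for the images in $\bar G$. All angles now have period $2\pi$, and $a(\pi)=(Y(\pi),1)$. Consider $\Phi$ on

$$B'=\{\,r,s,\theta\in\mathbb R/2\pi\mathbb Z,\quad \alpha,\beta,t\in[0,\pi]\,\}.$$

For a 6-form $\omega$ on $\bar G$, put $\Lambda(\omega)=\int_{B'}\Phi^*\omega$. Let $\mu$ be the invariant volume form of total integral 1. By (5), (7) and (8),

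$$\Lambda(\mu)=\frac{(2\pi)^2\cdot\pi\cdot4\pi pq\cdot 2q/p}{(8\pi^2)^2}=\frac{q^2}{2}. \tag{11}$$

**Step 1: the boundary.** The formulas (9) remain valid on the faces $\alpha\in\{0,\pi\}$, $\beta\in\{0,\pi\}$ and $t=0$. These faces contribute nothing to Stokes' formula.

To describe the face $t=\pi$, define

$$\Psi(r,\alpha,s,\xi_1,\xi_2)=a(r)\,\kappa(\alpha)\,a(s)\,\big(Z(\xi_1),Z(\xi_2)\big)$$

on $C=\{\,r,s,\xi_1,\xi_2\in\mathbb R/2\pi\mathbb Z,\ \alpha\in[0,\pi]\,\}$. By (2),

$$\kappa(\beta)a(\pi)\kappa(\theta)=a(\pi)\big(Z(\theta-\beta),Z(\theta+\beta)\big).$$

Therefore

$$\Phi(r,\alpha,s,\beta,\pi,\theta)=\Psi(r,\alpha,s+\pi,\theta-\beta,\theta+\beta).$$

The map $(\beta,\theta)\mapsto(\theta-\beta,\theta+\beta)$ sends $[0,\pi)\times\mathbb R/2\pi\mathbb Z$ bijectively onto $(\mathbb R/2\pi\mathbb Z)^2$ and has constant nonzero Jacobian. Hence $\Psi(C)\subset\Phi(B')$ and, for a suitable orientation of $C$,

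$$\Lambda(d\eta)=\int_C\Psi^*\eta\qquad\text{for every 5-form }\eta. \tag{12}$$

Note that the compact set $\Psi(C)$ is invariant under right multiplication by the torus $T=\{(Z(\xi_1),Z(\xi_2))\}$.

**Step 2: a symmetry of the boundary.** Let

$$\iota(g_1,g_2)=\big(g_1,\ Y(\pi)g_2Y(\pi)\big).$$

This is an inner automorphism of $\bar G$ of order two, so $\iota^*\mu=\mu$. Define a diffeomorphism of $C$ by

$$\rho(r,\alpha,s,\xi_1,\xi_2)=(r+\pi,\ \pi-\alpha,\ \pi-s,\ \xi_1+\pi,\ \pi-\xi_2).$$

It reverses three coordinates, so it reverses orientation. We claim that

$$\Psi\circ\rho=\iota\circ\Psi. \tag{13}$$

Since $p$ is odd, the first component of $\Psi\circ\rho$ is

$$
\begin{aligned}
Y(pr)\,Y(\pi)Z(\pi-\alpha)Y(\pi)\,Y(-ps)\,Z(\pi)Z(\xi_1)
&=Y(pr)\,Z(\alpha)\,Z(\pi)Y(-ps)Z(\pi)\,Z(\xi_1)\\
&=Y(pr)Z(\alpha)Y(ps)Z(\xi_1).
\end{aligned}
$$

This is the first component of $\Psi$. Since $q$ is even, the second component of $\Psi\circ\rho$ is

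$$Y(qr)\,Z(-\alpha)\,Z(\pi)Y(-qs)Z(\pi)\,Z(-\xi_2)=Y(qr)Z(-\alpha)Y(qs)Z(-\xi_2).$$

This is the conjugate by $Y(\pi)$ of the second component of $\Psi$. So (13) holds.

By (12) and (13), for every 5-form $\eta$,

$$\Lambda(d\eta)+\Lambda(\iota^*d\eta)=\int_C\Psi^*\eta+\int_C\rho^*\Psi^*\eta=0 .$$

By (dR), every 6-form $\omega$ differs from $(\int_{\bar G}\omega)\,\mu$ by an exact form. With (11), this gives

$$\Lambda(\omega)+\Lambda(\iota^*\omega)=q^2\int_{\bar G}\omega\qquad\text{for every 6-form }\omega. \tag{14}$$

**Step 3: the conclusion.** Let $g_2\cdot k\perp j$, and suppose that $g\notin\Phi(B')$. The rotation $Y(\pi)$ acts as $-1$ on $j^\perp$, so

$$Y(\pi)g_2Y(\pi)\cdot k=g_2\cdot k .$$

Therefore $\iota(g)\in gT$.

Since $g\notin\Psi(C)$ and $\Psi(C)$ is right $T$-invariant, the connected set $gT$ is disjoint from $\Psi(C)$. Thus $g$ and $\iota(g)$ lie in the same connected component $W$ of the open set $\bar G\setminus\Psi(C)$.

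Choose an open neighbourhood $U$ of $g$ with $U\subset W\setminus\Phi(B')$ and $\iota(U)\subset W$. Choose a 6-form $\omega$ of integral 1 with compact support in $U$. Then $\Lambda(\omega)=0$.

The form $\iota^*\omega-\omega$ has compact support in $W$ and integral zero. By (dR) it equals $d\eta$, with $\eta$ compactly supported in $W$. Extend $\eta$ by zero to $\bar G$. Then $\Psi^*\eta=0$, so (12) gives

$$\Lambda(\iota^*\omega)=\Lambda(\omega)=0.$$

Now (14) reads $0=q^2$, a contradiction. Hence $g\in\Phi(B')$. ∎

## 7. Proof of Theorem A

We claim that, for every $R\ne1$,

$$G=KAKAKAK=AKAKAKA. \tag{15}$$

If $R$ is irrational or a quotient of odd integers, Propositions 4 and 5 give the stronger statement $G=AKAKAK$.

Otherwise, after exchanging the two factors of $G$ if necessary, we may assume that $p$ is odd and $q$ is even. Let $g\in G$.

* There is a $\theta$ with $Z(\theta)g_2\cdot k\perp j$. Proposition 6 gives $\kappa(\theta)g\in AKAKAK$.
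* There is an $s$ with $g_2Y(qs)\cdot k\perp j$, because any two great circles meet. Proposition 6 gives $ga(s)\in AKAKAK$.

This proves (15).

Now let $g,g'\in G$, and write $g^{-1}g'=\kappa_0a_1\kappa_1a_2\kappa_2a_3\kappa_3$ with $\kappa_m\in K$ and $a_m\in A$. By Lemma 1, consecutive terms of the sequence

$$gK,\qquad g\kappa_0a_1K,\qquad g\kappa_0a_1\kappa_1a_2K,\qquad g'K$$

lie on a common line. So three rolls suffice in $S^2\times SU(2)$, and hence in both quotients.

The configurations within two rolls of $gK$ form the set $gKAKAK/K$. This is a smooth image of $\mathbb R^4$ in a 5-manifold, so it has measure zero. The same holds in the quotients. This proves part 1.

In the situation of part 2, choose the representative $g$ so that the prescribed line is $gAK/K$. Since $G=AKAKAK$, we can take $\kappa_0=1$.

For part 3, consider the lines $gAK/K$ and $g'AK/K$, and write $g^{-1}g'=a_0\kappa_1a_1\kappa_2a_2\kappa_3a_3$. The point $ga_0K$ of the first line is at most two rolls from the point $g'a_3^{-1}K$ of the second. ∎

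We do not decide whether part 2 also holds when $p$ and $q$ have opposite parity. In that case Proposition 6 gives one explicit admissible choice for the first line.

## 8. What is special about the ratio 1:3

If $\Pi(g)=(x,h)$, then $\Pi(g_1j,-g_2j)=(-x,h)$. Hence the point set of $\mathcal G_R$ is $G/N$, where $N$ is the subgroup

$$N=K\cup(j,-j)K,$$

and its lines are the sets $gAN/N$.

### Proof of Theorem B

$1\Rightarrow2$. By [BH, Theorem 5], $\mathcal G_3$ is the geometry of one- and two-dimensional subspaces of the split octonions on which the product vanishes. This geometry is the real split Cayley hexagon, which is a generalized hexagon [T, S].

Exchanging the factors of $G$ preserves $N$, because $(-1,-1)\in K$. It also exchanges the subgroups $A$ belonging to $R$ and $1/R$. Thus $\mathcal G_{1/3}\cong\mathcal G_3$.

$2\Rightarrow3$. This is immediate from the definition.

$3\Rightarrow1$. First let $R\notin\{1/3,1,3\}$, and put

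$$\sigma=\frac{2\pi}{R+1}\in(0,2\pi).$$

By (1), a roll through the angle $\sigma$ multiplies the orientation by $e^{\pi w}=-1$, whatever the direction of the roll. (For $R=3$ this observation is used in [BHL, Example 2].)

The three excluded ratios are exactly those for which $\sigma$ is a multiple of $\pi/2$. So $c=\cos\sigma$ satisfies $0<|c|<1$. Let $\varepsilon$ be the sign of $c$. For $n\in\mathbb Z/4\mathbb Z$ put

$$x_n=\varepsilon^n\Big(\sqrt{1-|c|}\,\cos\tfrac{n\pi}2,\ \ \sqrt{1-|c|}\,\sin\tfrac{n\pi}2,\ \ \sqrt{|c|}\Big).$$

Any three of these unit vectors are linearly independent, and $\langle x_n,x_{n+1}\rangle=\cos\sigma$. The vector $w_n=(x_n\times x_{n+1})/\sin\sigma$ is a unit vector orthogonal to $x_n$, and $e^{\sigma w_n}x_n=x_{n+1}$.

Thus one roll takes $(x_n,(-1)^n)$ to $(x_{n+1},(-1)^{n+1})$, and the four rolls close up. The four points and four lines project to distinct points and distinct lines of $\mathbb{RP}^2$. They therefore form a quadrangle in $\mathcal G_R$.

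Finally let $R=1$. By (1), any two configurations of the form $(x,x)$, with $x\in S^2\subset SU(2)$, lie on a common line. Any four vectors $x$ of which every three are linearly independent then give a quadrangle. ∎

In geometric terms, the ball makes exactly one full turn along an arc of angle $2\pi/(R+1)$. It therefore returns to its initial state after rolling round any spherical rhombus with that side. For unequal radii, a rhombus that is nondegenerate in $\mathbb{RP}^2$ exists unless the side is $\pi/2$ or $3\pi/2$, that is, unless $R=3$ or $R=1/3$.

### Proof of Theorem C

The hypotheses give $a(\pi)=(j^p,j^q)=\pm(j,-j)$, so $N=K\cup Ka(\pi)$. We need two observations.

*The points of the line $gAN/N$ are the cosets $ga(s)N$, parametrized bijectively by $s\in\mathbb R/\pi\mathbb Z$.* Indeed, $a(\pi)\in N$. Conversely, if $a(s)\in N$, then $Y(ps)$ and $Y(qs)$ both send $k$ to $\pm k$. Hence $ps,qs\in\pi\mathbb Z$, and so $s\in\pi\mathbb Z$.

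*The lines through $gN$ are the sets $g\kappa(\alpha)AN/N$, parametrized bijectively by $\alpha\in\mathbb R/\pi\mathbb Z$.* These are all the lines through $gN$, because $NA=KA$. By (2) they depend only on $\alpha$ modulo $\pi$. Different values modulo $\pi$ give different projective lines in $\mathbb{RP}^2$.

By homogeneity we may take $\ell=AN/N$. A tuple $(r,\alpha,s,\beta,t)\in(\mathbb R/4\pi\mathbb Z)\times(0,\pi)^4$ determines the route with

$$
\begin{gathered}
y_1=a(r)N,\qquad \ell_1=a(r)\kappa(\alpha)AN/N,\qquad y_2=a(r)\kappa(\alpha)a(s)N,\\
\ell_2=a(r)\kappa(\alpha)a(s)\kappa(\beta)AN/N,\qquad y=a(r)\kappa(\alpha)a(s)\kappa(\beta)a(t)N.
\end{gathered}
$$

By the two observations, each route from $\ell$ arises from exactly four tuples. There are four choices of $r$, and each choice determines $\alpha,s,\beta,t$ in turn.

By Proposition 5, for almost every $g$, each of $g$ and $ga(\pi)$ has at least $|q^2-p^2|/4$ preimages in the interior of $B$. Each such preimage gives a tuple whose route ends at $y=gN$.

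Different preimages give different tuples. This is because $gK\neq ga(\pi)K$, and $\kappa$ is injective on $\mathbb R/4\pi\mathbb Z$. So at least $|q^2-p^2|/2$ tuples, and hence at least $|q^2-p^2|/8$ routes, end at $y$. ∎

For $R=3$, formula (5) reduces to

$$J=64\,\sin\alpha\,\sin^2\!\beta\,\sin^3 t\,\sin^4 s,$$

which is positive throughout the interior of $B$. The count above is then exact. It gives $(3^2-1^2)/8=1$ route, in agreement with the generalized hexagon property.
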